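\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Prescribing the growth of binary words avoiding a pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_n(P)$ be the number of binary words of length $n$ that avoid a
pattern $P$. Currie and Rampersad found a pattern with reversal for which
the growth of this number is neither polynomial nor exponential. We show
that the growth can be prescribed, up to a polynomial factor, using ordinary
patterns. If $f$ is nondecreasing, concave, efficiently computable and
$O(n^{1-\varepsilon})$, then some pattern $P$ satisfies
$2^{f(n)}\le a_n(P)\le n^C2^{f(n)}$ for all large $n$. It follows that the
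possible limits of $\lg\lg a_n(P)/\lg n$ are exactly the limit-computable
numbers in $[0,1]$. The proof rests on a structure theorem: a single
pattern on two letters can simulate any finite set of patterns with
constants that includes $xx$, over any finite alphabet.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{pattern} is a non-empty word over an alphabet of variables.
Substituting a non-empty word for each variable gives an \emph{instance} of
the pattern. Thus $01\,1\,01\,1\,01$ is an instance of $xyxyx$. A word
\emph{avoids} a pattern if none of its factors is an instance. We write
$a_n(P)$ for the number of binary words of length $n$ avoiding $P$, and we
ask what functions of $n$ arise in this way.

The classical examples fall into two groups. Cube-free binary words are
exponentially numerous \cite{Bra83}. Overlap-free binary words are only
polynomially numerous \cite{RS85}, as are the words on four letters avoiding
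a pattern of Baker, McNulty, and Taylor \cite{BMT89}. Karhum\"aki and
Shallit \cite{KS04} proved that for binary words avoiding fractional powers
the growth jumps directly from polynomial to exponential, at exponent $7/3$.
Ochem and Rosenfeld \cite{OR17} determined which formulas with two variables
have exponential growth on two letters.

Currie and Rampersad discovered that something else can happen when a
pattern may contain the reversal $x^R$ of a variable. The binary words
avoiding $xxx^R$ number $2^{\Theta(\lg^2n)}$ \cite{CR16}, and those avoiding
$xx^Rx$ number $2^{\Theta(\sqrt n)}$ \cite{CR15}. (Throughout, $\lg$ is the
logarithm to base $2$.) Both rates come from counting partitions of
integers. One might therefore expect a short list of possible growth rates,
each with some arithmetical explanation.

There is no such list, even without reversal. Call a real function $f$ on
the non-negative integers \emph{admissible} if
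\begin{enumerate}
\item $f$ is nondecreasing and concave from some point on;
\item $f(n)=O(n^{1-\varepsilon})$ for some $\varepsilon>0$;
\item given $n\ge1$ in binary, one can compute $f(n)$ to within $1/n$ in
simultaneous polynomial time and linear space.
\end{enumerate}
Examples, for large $n$ and with rational parameters $c>0$, $0<\gamma<1$
and $\delta$, are $\lg n\lg\lg n$, $c\lg^2n$, $2^{\sqrt{\lg n}}$ and
$cn^\gamma\lg^\delta n$. In Theorem~\ref{main} we prove that for
\emph{every} admissible $f$ there are a pattern $P$ and a constant $C$ with
\[
2^{f(n)}\le a_n(P)\le n^C\,2^{f(n)}\qquad\text{for all large }n.
\]
Some regularity and computability must be assumed, since $\lg a_n(P)$ is
subadditive and computable. For growth of the form $2^{n^{\gamma+o(1)}}$ we
obtain a complete answer: the exponents $\gamma\in[0,1]$ that occur are
exactly the limits of computable sequences of rationals
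(Corollary~\ref{exponents}). We also find patterns whose growth is barely
faster than polynomial, and patterns whose growth oscillates between
polynomial and $2^{n^{0.99}}$ (Corollary~\ref{wild}). Our patterns are very
long, and our method does not prescribe growth of the form
$2^{n^{1-o(1)}}$.

The main step is Theorem~\ref{structure}. Take any language of square-free
words, on any finite alphabet, that is defined by avoiding finitely many
patterns with constants. We construct one pattern without constants such
that the binary words avoiding it are the words of this language, written
in a block code, up to complementation and a bounded prefix and suffix. The
closest earlier results of this kind describe the words avoiding one
particular pattern or formula in terms of morphic words
\cite{BMT89,OR17,OR19}. Sections~2--5 prove Theorem~\ref{structure}.
Sections~6--9 apply it to words that record the run of a counter machine.

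Prescribed growth is known in other settings: for factorial languages with
arbitrary sets of forbidden factors \cite{BZ21}, and for groups \cite{BE14}.
Corollary~\ref{exponents} is in the spirit of the characterizations of
growth invariants of multidimensional shifts of finite type
\cite{HM10,Mey11}. We also borrow from work on the inclusion problem for
pattern languages \cite{JSSY95,Saa20} the ideas of packing several
alternatives into one pattern and of using them to detect errors in a
computation. There the word being tested can be supplied with whatever
auxiliary material is needed. Here the pattern has to operate inside an
arbitrary binary word. For this we use not-all-equal clauses, whose
expressive power is familiar from Schaefer's work \cite{Sch78}.

\section{Blocks $\tau(a)$}

Let $\Sigma=\{1,\dots,k\}$. A \emph{template} over $\Sigma$ is a non-empty
word made of variables and letters of $\Sigma$. Instances and avoidance are
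defined as for patterns, the letters being left unchanged. Fix a finite set
$\cT$ of templates with $xx\in\cT$, and define
\[
\cK=\{W\in\Sigma^*: W\text{ avoids every template of }\cT\}.
\]
Fix an odd number $\ell\ge4k+19$, and write $\ell=2h+15$. Let $A_j=1(01)^j$,
and define the morphism $\tau:\Sigma^*\to\{0,1\}^*$ by
\[
\tau(a)=1001001\;A_{a+1}\;1001\;A_{h-a}.
\]
We call the words $\tau(a)$ \emph{blocks}. They are distinct and have length
$\ell$, and $2\le a+1<h-b$ for all $a,b\in\Sigma$. An overline will denote
the exchange of $0$ and $1$.

\begin{theorem}\label{structure}
There are a pattern $P$ and a constant $C$ with the following properties.
\begin{enumerate}
\item If $W\in\cK$, then $\tau(W)$ avoids $P$.
\item If a binary word $w$ avoids $P$, then $w$ or $\overline w$ has the
form $p\,\tau(W)\,s$, with $W\in\cK$ and $|p|,|s|\le C$.
\end{enumerate}
\end{theorem}

We begin with the factors of a product of blocks. Let $\cC$ be the set of
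all such factors. A \emph{cut} is a position between two equal adjacent
letters, and its \emph{type} is that letter. The cuts divide a product of
blocks into alternating \emph{segments}:
\[
\cdots\,|\,10\,|\,010\,|\,01\,|\,A_{a+1}\,|\,10\,|\,01\,|\,A_{h-a}\,|\,\cdots
\]
The segments $A_j$ are \emph{long}. They separate the cuts into
\emph{clusters}, whose sequences of types are alternately $(1,0,0,1)$ and
$(1,0,1)$. Two facts can be read off.
\begin{itemize}
\item[(F1)] None of $000$, $111$, $00101$, $10100$, $11011$ is in $\cC$.
\item[(F2)] The word $00100$ occurs only inside the prefix $\sigma=1001001$
of a block, where it is followed by $110$. It is a factor of every word of
$\cC$ of length at least $\ell+4$.
\end{itemize}
In particular, no word of length at least $\ell+4$ is in both $\cC$ and
$\overline\cC$.

\begin{lemma}\label{squares}
Let $W$ be square-free, and consider an occurrence of a non-empty square
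$xx$ in $\tau(W)$. Either
\[
x\in\{0,1,100,001,0110\}\cup(01)^+\cup(10)^+,
\]
or $x=1001A_j$ with $j\ge2$ and the occurrence is preceded and followed
by $0$.
\end{lemma}

\begin{proof}
Regard $\tau(W)$ as a factor of $\tau(1W1)$, so that its clusters are
complete. The two copies of $x$ have interior cuts at the same places. The
only other possible interior cut of $xx$ is its centre.

Suppose that the interior cuts of one copy belong to more than one cluster.
Then $x$ contains $1A_j1$ for some $j\ge2$. The value of $j$ determines the
position of this long segment within its block, so $|x|=t\ell$ for some $t$.
Since $W$ is square-free, $xx$ does not begin at the start of a block. It
therefore meets blocks $\tau(a_0),\dots,\tau(a_{2t})$, where $a_i=a_{t+i}$
for $0<i<t$, and $\tau(a_t)=yz$ with $y$ a prefix of $\tau(a_{2t})$ and $z$
a suffix of $\tau(a_0)$. If $y$ extends past the first long segment of
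$\tau(a_t)$, then $a_{2t}=a_t$. Otherwise $z$ ends in $1001A_{h-a_t}$, and
$a_0=a_t$. In both cases $W$ contains a square, a contradiction.

Thus the interior cuts of each copy lie in one cluster. There are three
cases.

\emph{The word $x$ has no interior cut.} If the centre of $xx$ is not a cut,
then $x\in(01)^+\cup(10)^+$. If it is a cut, then $|x|$ is odd. Every cut is
adjacent to a segment of length $2$, so $|x|=1$.

\emph{The two copies have their cuts in the same cluster.} Then $|x|$ is the
distance between two cuts of equal type in a cluster, namely $3$, $4$ or
$7$. If $|x|=3$, then $x$ contains $00$, and $x\in\{100,001\}$. Otherwise
the two outer cuts of the cluster are interior to $xx$. A cut of type $0$
between them has no partner at distance $|x|$, so it must be the centre.
Hence there is only one such cut, and $x=0110$.

\emph{The two copies have their cuts in different clusters.} These clusters
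are consecutive. The centre of $xx$ lies in the long segment $A$ between
them, or at one of its ends. Let $\theta$ be the sequence of types of the
interior cuts of $x$.

If the centre is strictly inside $A$, then $\theta$ is a suffix of one of
$(1,0,0,1)$, $(1,0,1)$ and a prefix of the other, so $\theta=(1)$. Write
$x=x_0|x_1$. The first copy shows that $x_0$ is a suffix of $01$, and the
second shows that $x_1$ is a prefix of $10$. Then $A=x_1x_0$ has length at
most $4$, which is false.

If the centre is the right end of $A$, then $\theta$ is a suffix of the left
cluster and $(1,\theta)$ is a prefix of the right one. This forces
$\theta=(0,1)$, with right cluster $(1,0,1)$. Hence $A=A_{a+1}$ for some
$a$, and $x=1001A_{a+1}$. The square starts after the third letter of
$\tau(a)$ and ends inside $A_{h-a}$. It is preceded and followed by $0$.

If the centre is the left end of $A$, the mirror argument gives
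$x=A_{h-a}1001$. Then $A_{h-a}$ is a suffix of the shorter segment
$A_{a+1}$, which is absurd.
\end{proof}

\begin{lemma}\label{pairs}
Let $W$ be square-free, and let $x,y$ be non-empty words such that $xxy$,
$yxx$, $xyy$ and $yyx$ are factors of $\tau(W)$. Then $\{x,y\}=\{0,1\}$, or
$x,y\in(01)^+$, or $x,y\in(10)^+$.
\end{lemma}

\begin{proof}
The hypothesis is symmetric in $x$ and $y$, and both words are on the list
of Lemma~\ref{squares}. We use (F1) repeatedly.

If $x=0$, then $y$ begins and ends with $1$. It cannot be $1001A_j$, since
$yxx$ would contain $10100$. So $y=1$. If $x=1$, then $y$ begins and ends
with $0$. It cannot be $0110$, since $xxy$ would contain $11011$. So $y=0$.

Now suppose that neither word is a letter. By (F2), $100100$ is always
followed by $11$, and $001001$ is always preceded by $11$. No word on the
list begins or ends with $11$, so $x\notin\{100,001\}$. The square
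$(0110)^2$ is always preceded and followed by $101$. If $x=0110$, then $y$
must begin with $101$ and end with $1$, and no word on the list does. If
$x=1001A_j$, then $y$ begins and ends with $0$, so $y=0110$, which we have
just excluded.

Hence $x,y\in(01)^+\cup(10)^+$. Finally, if $x\in(10)^+$ and $y\in(01)^+$,
then $xyy$ contains $00101$.
\end{proof}

\section{Triples in recurrent words}

Call the six words of $\{0,1\}^3\setminus\{000,111\}$ the \emph{mixed
triples}. An infinite word is \emph{recurrent} if each of its factors occurs
infinitely often. The next lemma says what we can use in a recurrent word
when a mixed triple is missing. It is related to the fact that the formula
made of the six mixed triples is unavoidable on two letters \cite{OR17}.

\begin{lemma}\label{triples}
Every recurrent infinite binary word $\mathbf w$ has one of the following
properties.
\begin{itemize}
\item[(a)] All the mixed triples are factors of $\mathbf w$.
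\item[(b)] The words $000$, $001$, $100$, $011$, $110$, $111$ are factors of
$\mathbf w$.
\item[(c)] There are non-empty words $u,v$ such that some suffix of
$\mathbf w$ lies in $\{u,v\}^\omega$, and $uuu$, $uuv$, $uvu$, $uvv$, $vuu$,
$vvu$ are factors of $\mathbf w$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\mathbf w$ is eventually periodic, then (c) holds with $u=v$. Assume
that it is not.

We first claim that (c) holds whenever a suffix of $\mathbf w$ is a product
of words $u$ and $v$ with $u$ both a prefix and a suffix of $v$. Both words
are used infinitely often. Let $e$ be least such that $vu^ev$ appears
infinitely often in the product. Replacing $v$ by $vu^e$ and passing to a
later suffix, we may assume that $vv$ appears infinitely often. So do $uv$
and $vu$. Every term of the product after the first is preceded and followed
by the word $u$. This gives all six factors in (c), and proves the claim.

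Suppose that $00$ and $11$ both occur. Then $001$, $100$, $011$ and $110$
occur. If $101$ and $010$ occur, we have (a). If $000$ and $111$ occur, we
have (b). If $000$ and $010$ occur, we have (c) with $(u,v)=(0,1)$, and if
$111$ and $101$ occur, we have (c) with $(u,v)=(1,0)$. In the remaining
case, up to complementation, neither $010$ nor $111$ occurs.

Up to complementation, we are thus left with words having a suffix
\[
b\,0^{e_1}\,b\,0^{e_2}\,b\,0^{e_3}\cdots,\qquad b\in\{1,11\},\quad e_i\ge1.
\]
The sequence $(e_i)$ is recurrent and not constant. We prove (c) for $b=1$.
For $b=11$, double each $1$ in the argument.
\begin{itemize}
\item If every $e_i\ge2$, apply the claim to $(0,010)$.
\item If some $e_i=1$ and some $e_j\ge3$, take $(u,v)=(0,01)$. The required
factors are $000$, $0001$, $0010$, $00101$, $0100$ and $01010$. They all
occur, the fourth because some term at least $2$ is followed by a term $1$.
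\item Suppose that every $e_i\in\{1,2\}$. If $2,2$ never occurs, apply the
claim to $(01,01001)$. If $1,1$ never occurs, apply it to $(010,01010)$.
Otherwise take $(u,v)=(01,001)$. By recurrence $vuu$ and $vvu$ appear in the
product, as do all four pairs of terms. Each pair is preceded by the word
$u$, since $u$ is a suffix of $v$.\qedhere
\end{itemize}
\end{proof}

\section{The pattern $P$}

A \emph{clause} is a word of three variables, not necessarily distinct. An
assignment of the letters $0,1$ to the variables \emph{satisfies} the clause
if it turns it into a mixed triple.

\begin{lemma}\label{clauses}
Let $m\ge3$, and let $R\subseteq\{0,1\}^m$ be closed under complementation.
There is a finite set of clauses, in variables $c_1,\dots,c_m$ and some
auxiliary variables, such that an assignment to $c_1,\dots,c_m$ extends to
one satisfying all the clauses if and only if it lies in $R$. Moreover, the
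last two variables of each clause are auxiliary.
\end{lemma}

\begin{proof}
The clause $xyy$ says that $y=\overline x$. We can thus introduce auxiliary
variables equal to each $\overline{c_i}$, and then to each $c_i$. For
$e\notin R$, let $\lambda_i$ be the auxiliary variable equal to $c_i$ if
$e_i=1$, and to $\overline{c_i}$ if $e_i=0$. The assignments $e$ and
$\overline e$ are exactly those for which $\lambda_1,\dots,\lambda_m$ are
all equal. For $m>3$, these variables are not all equal if and only if there
is a $y$ such that $\lambda_1\lambda_2y$ is mixed and
$\overline y,\lambda_3,\dots,\lambda_m$ are not all equal. Repeating this
step expresses the condition by clauses. Do so for each $e\notin R$.
\end{proof}

Following Cassaigne \cite{Cas94}, we specify a pattern by a list of
\emph{fragments}. The pattern is their concatenation, with a new variable
inserted between each two consecutive fragments. Our fragments are of four
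kinds.

\medskip\noindent\textbf{Template fragments.}
Assume that distinct templates of $\cT$ have no variable in common. For
$\pi=\xi_1\cdots\xi_r\in\cT$, put
\[
\hat\pi=\hat\xi_1\cdots\hat\xi_r\,\sigma,\qquad
\hat\xi=\begin{cases}\tau(\xi)&\text{if }\xi\in\Sigma,\\
\sigma\xi&\text{if $\xi$ is a variable.}\end{cases}
\]
Each occurrence of a variable in $\hat\pi$ is followed by the letter $1$.
Replace each of these letters by a new variable $z$, and for each such $z$
add the two words
\[
00100\,z,\qquad 001001\,z.
\]
Finally, in all these words, replace every remaining occurrence of $0$ or
$1$ by a new variable. We call it a \emph{bit variable}, and we call the
letter it replaced its \emph{intended value}. The resulting list of
fragments defines a pattern $P_\pi$.

\medskip\noindent\textbf{The window.}
This is one fragment consisting of $2\ell$ new bit variables.

\medskip\noindent\textbf{Clauses.}
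Call an assignment of letters to all the bit variables \emph{accepting} if
\begin{itemize}
\item the window is in neither $\cC$ nor $\overline\cC$; or
\item possibly after complementing the whole assignment, the window is in
$\cC$ and, for some $\pi\in\cT$, all bit variables of $P_\pi$ have their
intended values.
\end{itemize}
Take as fragments the clauses that Lemma~\ref{clauses} gives for the set of
accepting assignments.

\medskip\noindent\textbf{Tests.}
Let $B$ consist of the bit variables and the auxiliary variables. For each
$c\in B$ take a new variable $c'$, and let $B'$ be the set of these. The
tests are
\[
cc'c',\qquad c'c'c,\qquad ecc',\qquad c'ce\qquad(c\in B,\ e\in B\cup B').
\]

\medskip
Let $P$ be the pattern whose fragments are, in this order, the tests, the
clauses, the window, and the fragments of each $P_\pi$ in turn. Setting
$c'=\overline c$ shows the following.
\begin{itemize}
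\item[(F3)] Every accepting assignment extends to an assignment of letters
that turns each test and each clause into a mixed triple.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{structure}(1)]
Let $W\in\cK$, and suppose that $\phi(P)$ is a factor of $\tau(W)$ for a
non-erasing morphism $\phi$. For $c\in B$ the tests include $ccc'$, $c'cc$,
$cc'c'$ and $c'c'c$. Hence Lemma~\ref{pairs} applies to $\phi(c)$ and
$\phi(c')$.

By (F2) the image of the window contains $00100$, which is not a factor of
any word in $\{01,10\}^*$. So some variable $c_0$ of the window is sent to a
letter, and there is an $e\in\{c_0,c_0'\}$ with $\phi(e)=0$. Now let
$c\in B$. If $\phi(c),\phi(c')\in(01)^+$, then $\phi(ecc')$ contains
$00101$. If $\phi(c),\phi(c')\in(10)^+$, then $\phi(c'ce)$ contains $10100$.
Both contradict (F1), so every variable of $B$ is sent to a letter.

As $000,111\notin\cC$, every clause is satisfied. The assignment to the bit
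variables is therefore accepting. The window is in $\cC$ and not in
$\overline\cC$, so the bit variables of some $P_\pi$ have their intended
values. For each variable $z$ of $P_\pi$, both $00100\phi(z)$ and
$001001\phi(z)$ are in $\cC$. By (F2), $\phi(z)=1$. Thus $\phi(\hat\pi)$ is
a factor of $\tau(W)$. Each $\phi(\hat\xi_i)$ begins with $\sigma$ and is
followed by $\sigma$, so it consists of whole blocks. Since $\tau$ is
injective, $W$ contains an instance of $\pi$, a contradiction.
\end{proof}

\section{Parsing the words that avoid $P$}

Call a non-erasing morphism \emph{plain} if it sends bit variables to
letters, whether or not these are the intended values.

\begin{lemma}\label{plain}
Let $\pi\in\cT$, and let $\mathbf w$ be an infinite binary word. Some plain
morphism sends every fragment of $P_\pi$ to a factor of $\mathbf w$.
\end{lemma}

\begin{proof}
Send all the variables of $\pi$ to one letter that occurs infinitely often
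in $\mathbf w$. Match their occurrences in the fragment obtained from
$\hat\pi$ with occurrences of this letter that are far from each other and
from the start of $\mathbf w$. Each is followed in the fragment by its own
variable $z$, which occurs nowhere else in this fragment and can take up the
distance to the next. The bit variables are all distinct, and they take the
letters on which they fall. In the two additional fragments containing $z$,
give the bit variables the five or six letters that precede this occurrence
of the image of $z$.
\end{proof}

\begin{lemma}\label{bounded}
There is a constant $C_1$ such that every binary word of length $C_1$
avoiding $P$ contains all the mixed triples, and a plain instance of each
$P_\pi$.
\end{lemma}

\begin{proof}
Otherwise arbitrarily long words avoiding $P$ lack the same one of these
finitely many items. By K\"onig's lemma an infinite word does so. Passing to
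a minimal subshift of its orbit closure, we get a recurrent such word
$\mathbf w$. In a recurrent word, any finite list of factors can be found in
any order and with non-empty gaps. Hence, by Lemma~\ref{plain}, the missing
item is a mixed triple, and $\mathbf w$ satisfies (b) or (c) of
Lemma~\ref{triples}. To reach a contradiction, it is enough to send every
fragment of $P$ to a factor of $\mathbf w$.

In case (b), use Lemma~\ref{plain} for each $P_\pi$, and put the window on
any $2\ell$ consecutive letters. Send the auxiliary variables to $0$, and
give $c'$ the same value as $c$. Every test and every clause becomes a
triple with two equal adjacent letters, and these are factors of
$\mathbf w$.

In case (c), a suffix of $\mathbf w$ is the image of an infinite binary word
under $0\mapsto u$, $1\mapsto v$. Place the window and the fragments of the
$P_\pi$ in that word as before, and apply this morphism. Each bit variable
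is now sent to $u$ or $v$. Send the auxiliary variables and the variables of
$B'$ to $u$. Every test and every clause becomes a product of three words
from $\{u,v\}$ with first or last term $u$. These are the six factors listed
in (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}(2)]
Let $w$ avoid $P$. We may assume that $w$ is long, since otherwise $W$ can
be taken empty. Let $m$ be the number of fragments of $P$, put
$C_2=m(C_1+2\ell+1)$, and write $w=p_1w_1s_1$ with $|p_1|=|s_1|=C_2$.

Suppose that $w_1$ has a factor of length $2\ell$ outside
$\cC\cup\overline\cC$. Put the window there. By Lemma~\ref{bounded}, we can
find plain instances of all the $P_\pi$ in $s_1$, in order and with
non-empty gaps. The resulting assignment is accepting. By (F3) and
Lemma~\ref{bounded}, the tests and clauses can be placed in $p_1$. Then $w$
contains an instance of $P$, which is false.

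So every factor of $w_1$ of length $2\ell$ is in $\cC\cup\overline\cC$. Two
consecutive ones share at least $\ell+4$ letters, so they lie in the same
one of these sets. Since $\overline w$ also avoids $P$, we may assume that
all lie in $\cC$. By (F2), such a factor contains $\sigma$, and if it begins
with $\sigma$ then it consists of two blocks. Hence
$w_1=p_2\,\tau(W_1)\,s_2$ with $|p_2|,|s_2|\le2\ell$.

Obtain $W$ by deleting $C_2+1$ letters from each end of $W_1$. Suppose that
$W$ contains an instance of some $\pi\in\cT$. Then $\tau(W_1)$ contains an
instance of $\hat\pi$ with at least $C_2$ blocks on each side. Give the bit
variables of $P_\pi$ their intended values, and send each $z$ to $1$. The
additional fragments become $001001$ and $0010011$, which occur in every
block. There is room in $\tau(W_1)$ to place these, the window, and plain
instances of the other $P_{\pi'}$ in the required order, and to leave space
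on the left for the tests and clauses. The assignment is accepting, so by
(F3) we again obtain an instance of $P$. Therefore $W\in\cK$.
\end{proof}

\section{Words recording the run of a machine}

A \emph{counter machine} has a finite set $Q$ of states, some of them
\emph{marked}, and $d$ counters holding non-negative integers. A
\emph{configuration} is a tuple $(q,n_1,\dots,n_d)$. It is marked if $q$ is,
and its \emph{size} is $2(d+n_1+\cdots+n_d)$. The state and the set of zero
counters determine a transition. This consists of a new state and a change
$\delta_i\in\{-1,0,1\}$ for each counter, with $\delta_i\ge0$ if $n_i=0$. A
\emph{run} is a sequence of successive configurations, starting from
\emph{any} configuration. Its size is the sum of their sizes.

We consider machines with two properties.
\begin{itemize}
\item[(M1)] There is an infinite run, called the \emph{main run}, in which
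no configuration is repeated.
\item[(M2)] In a finite run with at least three marked configurations, each
counter is zero in some configuration other than the last.
\end{itemize}
Let $\mu(n)$ be the largest number of marked configurations in a run of size
at most $n$. Let $\nu(n)$ be the same maximum, taken only over initial parts
of the main run.

Put $D=2d$. For $1\le i\le D$, the alphabet $\Sigma$ contains the four
letters of $\Gamma_i=\{0,1\}^2\times\{i\}$ and the \emph{markers} $[q,i]$,
$q\in Q$. It also contains a \emph{starred} marker $[q,1]^*$ for each marked
$q$. We call $i$ the \emph{index} of the letter. Note that
\begin{equation}\label{alphabet}
|\Sigma|\le4D+(D+1)|Q|.
\end{equation}
Let $t_0t_1t_2\cdots$ be the Thue--Morse word, and put
\[
T_i(n)=(t_0,t_1,i)(t_1,t_2,i)\cdots(t_{n-1},t_n,i).
\]
A word built in this way from the consecutive pairs of a binary word is
square-free exactly when the binary word is overlap-free. So $T_i(n)$ is
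square-free \cite{Thu12}. We record the configuration $(q,n_1,\dots,n_d)$
twice over, as
\[
\prod_{i=1}^{D}[q,i]\,T_i(n_i),\qquad\text{where }n_{d+i}=n_i.
\]
The length of this record is the size of the configuration. If $q$ is
marked, the first marker may be starred or not, as we please. A \emph{model
word} is an infinite word obtained by recording in order the configurations
of the main run.

\begin{lemma}\label{model}
In a model word, a factor with at least $D$ markers occurs only once.
Model words are square-free.
\end{lemma}

\begin{proof}
Such a factor contains the first or second half of some record, together
with the marker that follows it. This determines the configuration, and
hence the position, by (M1).

A square without markers would lie in some $T_i(n)$. If a square $xx$
contains markers, then the first markers of the two copies have the same
index. So the number of markers in $x$ is a positive multiple of $D$, and
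$x$ cannot occur twice.
\end{proof}

Let $\cT$ be the set of all templates of length at most $15D$ that are
avoided by every model word. Up to renaming of variables it is finite, and
it contains $xx$. Let $k_n$ be the number of words of length $n$ in the
corresponding language $\cK$. Every prefix of a model word is in $\cK$, so
\begin{equation}\label{lower}
k_n\ge2^{\nu(n)}.
\end{equation}

\section{Upper bound for $\cK$}

\begin{theorem}\label{upper}
For $n\ge2$ we have $k_n\le n^{O(1)}\,2^{\mu(n)}$.
\end{theorem}

Fix $W\in\cK$. By the choice of $\cT$, a template of length at most $15D$
with an instance in $W$ also has an instance in some model word.

Apply this first to the factors of length $2$. In $W$, a letter of index $i$
can be followed only by a letter of $\Gamma_i$ or by a marker of index $i+1$
modulo $D$. Call the maximal factors without markers \emph{gaps}, including
the empty gaps between adjacent markers. Each gap consists of the
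consecutive pairs of a binary word, which is overlap-free because $W$ is
square-free. Restivo and Salemi \cite{RS85} proved that the number of
overlap-free binary words of length $n$ is bounded by a polynomial in $n$.
So there are $n^{O(1)}$ possible gaps of length at most $n$.

Next, if two gaps follow markers $m,m'$ of the same index $i$, then one is a
prefix of the other. Otherwise $W$ contains an instance of a template
$m\,x\,a\,y\,m'\,x\,b$ with distinct $a,b\in\Gamma_i$, where $x$ or $y$ may
be absent. No model word does, since there a letter of $\Gamma_i$ is
determined by its distance from the last marker.

Split $W$ before each marker of index $1$, as $W=W_0W_1\cdots W_sW_{s+1}$.
Here $W_0$ and $W_{s+1}$ have at most $D$ markers each. For $1\le j\le s$
the \emph{row}
\[
W_j=\prod_{i=1}^Dm_{j,i}\,g_{j,i}
\]
consists of markers $m_{j,i}$ and gaps $g_{j,i}$, and is followed by a
marker of index $1$. (If $W$ has no such marker, take $W=W_0$ and $s=0$.)

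Let $1\le j<s$. Call $j$ \emph{correct} if the following hold.
\begin{itemize}
\item The markers of $W_j$ all carry one state $q$, and for $i\le d$ the gap
$g_{j,i}$ is empty exactly when $g_{j,d+i}$ is.
\item Let $(q';\delta_1,\dots,\delta_d)$ be the transition from
$(q,|g_{j,1}|,\dots,|g_{j,d}|)$, and put $\delta_{d+i}=\delta_i$. The
markers of $W_{j+1}$ all carry $q'$, and $|g_{j+1,i}|=|g_{j,i}|+\delta_i$
for $1\le i\le D$.
\end{itemize}
Call $j$ \emph{covered} if for each $i$ there is a row $W_{j'}$ with
$j'\notin\{j,j+1\}$ and $|g_{j',i}|\ge|g_{j,i}|-1$.

\begin{lemma}\label{covered}
If $j$ is covered, then $j$ is correct.
\end{lemma}

\begin{proof}
Let $U$ be $W_jW_{j+1}$ together with the next marker. If
$|g_{j+1,i}|\ge|g_{j,i}|+2$ for some $i$, take the first such $i$, and
truncate $U$ after $|g_{j,i}|+2$ letters of $g_{j+1,i}$.

For each $i$, let $G_i$ be $g_{j,i}$ without its last letter, or the empty
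word if $g_{j,i}$ is empty. Write $G_i=x_iy_i$, where $x_i$ is the longest
common prefix of $G_i$ and $g_{j+1,i}$. If $y_i$ is non-empty, then
$g_{j+1,i}=x_i$. Otherwise, if $U$ reaches $g_{j+1,i}$, the part of this gap
in $U$ is $x_i$ followed by at most three letters. Since $j$ is covered,
each $G_i$ has a second occurrence outside $U$, as a prefix of a gap of
index $i$. These occurrences are disjoint.

Make $W$ into a template as follows. In $U$ and in the second occurrences,
replace each non-empty $x_i$ and $y_i$ by a variable named after it. Keep
the other letters of $U$. Replace each of the at most $D+2$ remaining
stretches of $W$ by a new variable. The template has length at most
$(2D+1)+9D+(D+2)\le15D$. So it has an instance in some model word.

In that instance, consider the image of a non-empty $G_i$. It occurs twice,
so by Lemma~\ref{model} it has fewer than $D$ markers. Within the image of
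$W_j$ it is preceded by a marker of index $i$ and followed by a letter of
$\Gamma_i$, so its number of markers is a multiple of $D$. Hence it has no
markers.

The image of $U$ thus has the same sequence of markers as $U$, and the same
empty gaps. The difference $|g_{j+1,i}|-|g_{j,i}|$ is preserved if $y_i$ is
empty, and is at most $-2$ in the image if $y_i$ is not. If $U$ was
truncated, some difference in the model word is at least $2$. But
consecutive records of a model word satisfy the conditions defining
correctness. So $U$ was not truncated, all the $y_i$ are empty, and $j$ is
correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $|W|=n$. If $s\le2D+1$, then $W$ has a bounded number of gaps, and there
are $n^{O(1)}$ such words. Suppose that $s\ge2D+2$.

For each $i$, choose a row whose gap of index $i$ is longest. Then $j$ is
covered unless $W_j$ or $W_{j+1}$ was chosen. Hence some $j\le2D+1$ is
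covered, and so correct. If $j$ is correct and $j+1<s$, then $j+1$ is
covered, as we see by taking $j'=j$. By Lemma~\ref{covered} and induction,
every $j$ with $2D+1\le j<s$ is correct. The first halves of the rows
$W_{2D+1},\dots,W_s$ therefore describe a run.

Suppose that this run has at least three marked configurations. The
difference $|g_{j,d+i}|-|g_{j,i}|$ is the same in all its rows. By (M2), in
some row other than the last, $g_{j,i}$ is empty, and so is $g_{j,d+i}$.
The difference is therefore zero. So the length of each row is the size of
its configuration, and the run has size at most $n$. In all cases, then,
the run has at most $\mu(n)+2$ marked configurations.

The word $W$ is determined by $s$, the words $W_0,\dots,W_{2D+1}$ and
$W_{s+1}$, the longest gap of each index among the rows, and the choice of
stars in the run. There are at most $2^{\mu(n)+2}$ choices of stars, and
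$n^{O(1)}$ choices for the rest.
\end{proof}

\section{A machine for $f$}

We now make $\mu$ and $\nu$ follow a given function. The bound on $\mu$ has
to hold for runs from arbitrary configurations. Also, the machine has to
allow for the block length $\ell$, which must itself be large compared with
the number of states.

\begin{lemma}\label{machine}
Let $f$ be admissible. There is a $d$ such that, for every $\ell\ge2$, some
machine with $d$ counters and $O(\lg\ell)$ states satisfies
\textup{(M1)}, \textup{(M2)} and
\[
f(\ell n)+2\lg n-O(1)\le\nu(n)\le\mu(n)\le f(\ell n)+O(\lg n).
\]
The constant in $O(\lg\ell)$ depends only on $f$. The other constants may
also depend on $\ell$.
\end{lemma}

\begin{proof}
Changing finitely many values and adding an integer, we may assume that $f$
is non-negative, nondecreasing and concave everywhere. It is then
subadditive. Assume also that $\varepsilon<1$.

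\medskip\noindent\emph{An integer version of $f$.}
Let $\tilde f(n)$ be the computed approximation to $f(n)$. Put
$\lambda(n)=j+n/2^j$ for $2^j\le n\le2^{j+1}$, and
\[
F(n)=\lfloor\tilde f(n)+2\lambda(n)\rfloor=f(n)+2\lg n+O(1).
\]
This can be computed in polynomial time and linear space. It is
nondecreasing, since $\lambda(n+1)-\lambda(n)\ge1/n$. By subadditivity,
\begin{equation}\label{sub}
F(x+y)-F(x)\le f(y)+2\lg(1+y)+O(1)\qquad(x\ge1,\ y\ge0).
\end{equation}
By concavity $f(x+y)-f(x)\le yf(x)/x$, and
$\lambda(x+y)-\lambda(x)\le2y/x$. Hence
\begin{equation}\label{slow}
F(x+y)-F(x)\le1\qquad\text{if $x$ is large and }y\le x^{\varepsilon/2}.
\end{equation}

\medskip\noindent\emph{Heads instead of counters.}
We describe the machine as a finite automaton with $d-1$ heads on an
interval $\{0,\dots,G\}$. It senses which heads coincide with each other or
with an end. In one step it may move one head by one cell, or increase $G$
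by one. To obtain a counter machine, keep a left-to-right listing of the
heads in the state, and use as counters the $d$ distances into which they
divide the interval. Coinciding heads are reordered in the listing as
needed. Every configuration of the counter machine represents one of the
automaton, and has size $2(d+G)$. An impossible or unspecified move leads to
an unmarked \emph{dead} state, which is never left.

\medskip\noindent\emph{Rounds.}
Fix $t\ge1$ with $(t+4)\varepsilon>6$. There are $t$ register heads, two
clock heads, and some work heads. The positions of the register heads are
the digits, in base $G+1$, of a number $r<(G+1)^t$. There are two
\emph{start} states. One of them is the only marked state of the automaton.
For $G\ge1$, \emph{round $(G,r)$} begins in a start state with the clock and
work heads at $0$. If $G=0$, the machine dies.

The odd-numbered steps of a round drive the clock. One clock head travels
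from $0$ to $G$ and back, and after each of its moves the other travels from
$0$ to $G$ and back. The round lasts $4G(2G+1)$ steps, so its size is
\[
R(G)=8G(2G+1)(d+G).
\]
Order the pairs $(G,r)$ lexicographically, and define the \emph{position} of
a round to be one more than the total size of all earlier rounds:
\[
m=m(G,r)=1+\sum_{g=1}^{G-1}(g+1)^tR(g)+rR(G).
\]
This is a fixed polynomial in $d$, $G$ and $r$, and has order $G^{t+4}$.

The even-numbered steps, except the last, are available for the following
work. The machine decides whether
\begin{equation}\label{test}
F(\ell m+\ell R(G))>F(\ell m),
\end{equation}
replaces $r$ by $r+1$ modulo $(G+1)^t$, returns the work heads to $0$, and
waits. The last step checks that the work is finished and that the clock and
work heads are at $0$; if not, the machine dies. Otherwise this step
increases $G$ if $r$ has returned to $0$, and enters a start state, which is
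the marked one exactly when \eqref{test} holds. No other transition enters a
start state.

\medskip\noindent\emph{Resources.}
For large $G$, a Turing machine decides \eqref{test} from the binary
expansions of $G$ and the registers in time $(\lg G)^{O(1)}$ and space at
most $c\lg G$. Here $c$ depends only on $f$ and $t$. The numbers $d$ and
$\ell$ enter as constants, which $O(\lg(d\ell))$ states write on the tape.

We use the standard simulation of such a machine by heads \cite{Har72}.
Regard the tape as two stacks. Store each stack in boundedly many pieces,
each small enough to be a head position, and push or pop by doubling or
halving. A simulated step takes $O(G)$ moves, and reading the input takes
$O(G\lg G)$ moves. If space runs out, the machine dies. The number of work
heads depends only on $f$ and $t$, and this fixes $d$. The number of states
is then $O(\lg\ell)$. The work takes $G(\lg G)^{O(1)}$ moves. So there is a
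$G_0$ such that every round with $G\ge G_0$ is completed.

\medskip\noindent\emph{The main run.}
We have $\ell R(G)\le(\ell m)^{\varepsilon/2}$ for large $G$, by the choice
of $t$. Enlarge $G_0$ so that \eqref{slow} applies to every round with
$G\ge G_0$. Let the main run begin with round $(G_0,0)$. It is deterministic
and $G$ tends to infinity, so (M1) holds. In each of its rounds $F(\ell m)$
increases by $0$ or $1$, and an increase produces a marked configuration.
Thus, with $m_0=m(G_0,0)$,
\[
\nu(n)\ge F(\ell m_0+\ell n)-F(\ell m_0)-O(1)\ge f(\ell n)+2\lg n-O(1).
\]

\medskip\noindent\emph{Arbitrary runs.}
In any run, a marked configuration other than the initial configuration is
the beginning of a round. So the part of a run from its second marked
configuration to its last consists of consecutive complete rounds. If the
run has size at most $n$, these lead from some position $m$ to a position at
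most $m+n$. Each marked configuration that they produce accounts for an
increase of $F$. By \eqref{sub}, the run has at most
\[
2+F(\ell m+\ell n)-F(\ell m)\le f(\ell n)+O(\lg n)
\]
marked configurations.

Finally, a run with three marked configurations contains a complete round,
during which a clock head travels from $0$ to $G$. A distance between
neighbours in the listing, or between a head and an end, cannot be crossed
by this head unless it vanishes at some time. This proves (M2).
\end{proof}

\section{Growth rates of patterns}

\begin{theorem}\label{main}
Let $f$ be admissible. There are a pattern $P$ and a constant $C$ such that,
for all large $n$,
\[
2^{f(n)}\le a_n(P)\le n^C\,2^{f(n)}.
\]
\end{theorem}

\begin{proof}
For the machine of Lemma~\ref{machine}, inequality \eqref{alphabet} gives
$|\Sigma|=O(\lg\ell)$. We may therefore choose $\ell$ odd and so large that
$\ell\ge4|\Sigma|+19$. Apply Theorem~\ref{structure} to the set $\cT$ of
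Section~6, and let $P$ be the resulting pattern.

By part (2) of that theorem, Theorem~\ref{upper} and Lemma~\ref{machine},
\[
a_n(P)\le O(1)\sum_{j\le n/\ell}k_j\le n^{O(1)}\,2^{f(n)}.
\]
For the lower bound put $j=\lceil n/\ell\rceil$. A prefix of a word avoiding
$P$ also avoids $P$. By part (1), \eqref{lower} and Lemma~\ref{machine},
\[
a_n(P)\ge2^{-\ell}a_{\ell j}(P)\ge2^{-\ell}k_j\ge2^{f(n)+2\lg j-O(1)}.
\qedhere
\]
\end{proof}

For the corollaries we use the following functions. Let $(e_j)_{j\ge0}$ be a
nondecreasing sequence of integers with $0\le e_j\le j$ and
$\liminf e_j/j>0$. Suppose that $e_j$ is computable in time $j^{O(1)}$ and
space $O(j)$. Let $f_e(0)=0$ and $f_e(1)=1$, and let $f_e$ have slope
$2^{-e_j}$ on $[2^j,2^{j+1}]$. Then $f_e$ is admissible, and
\begin{equation}\label{dyadic}
f_e(2^j)=1+\sum_{i<j}2^{\,i-e_i}.
\end{equation}
A real number is \emph{limit-computable} if it is the limit of a computable
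sequence of rationals.

\begin{corollary}\label{exponents}
Let $\gamma$ be a real number. There is a pattern $P$, avoided by infinitely
many binary words, with
\[
\lim_{n\to\infty}\frac{\lg\lg a_n(P)}{\lg n}=\gamma
\]
if and only if $\gamma$ is limit-computable and $0\le\gamma\le1$.
\end{corollary}

\begin{proof}
The conditions are necessary because $a_n(P)$ is computable and
$2\le a_n(P)\le2^n$ for $n\ge1$. The pattern $xxx$ gives $\gamma=1$
\cite{Bra83}.

Let $\gamma\in[0,1)$ be limit-computable. Run for $j$ steps a program that
lists rationals in $[0,1]$ converging to $\gamma$. Let $\gamma_j$ be the
last one listed, or $0$ if there is none. Put $e_0=0$. Put $e_{j+1}=e_j+1$
if $e_j<(1-\gamma_j)j$, and $e_{j+1}=e_j$ otherwise. Then
$e_j/j\to1-\gamma$. By \eqref{dyadic}, $f_e(n)=n^{\gamma+o(1)}$, and
Theorem~\ref{main} applies.
\end{proof}

\begin{corollary}\label{wild}
\leavevmode
\begin{enumerate}
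\item Let $\omega$ be a computable, nondecreasing, unbounded function with
positive integer values. There is a pattern $P$ such that $a_n(P)$ grows
faster than every polynomial, but $a_n(P)\le n^{\omega(n)}$ for all
large $n$.
\item Let $\delta>0$. There are a pattern $P$ and a constant $C$ such that
$a_n(P)\le n^C$ for infinitely many $n$, and $a_n(P)\ge2^{n^{1-\delta}}$ for
infinitely many $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), run for $j$ steps a program that lists $\omega(1),\omega(2),\dots$
in binary. Let $\omega_j$ be the last value listed, or $1$ if there is none.
Put $b_0=0$. Put $b_{j+1}=b_j+1$ if $4^{b_j+1}\le\omega_j$, and
$b_{j+1}=b_j$ otherwise. Then $b_j\to\infty$ and $b_j\le j/2$. Take
$e_j=j-b_j$. By \eqref{dyadic}, $f_e(n)/\lg n\to\infty$ and
$f_e(n)\le(\lg n+2)\sqrt{\omega(n)}$. Now apply Theorem~\ref{main}.

For (2), fix a rational $\varepsilon$ with $0<\varepsilon<\min(\delta,1)$.
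Define $e_j$ in alternating phases, each of at least one step. In a phase of
the first kind, take $e_j=j$ until $f_e(2^j)\le2j$. This eventually happens,
since $f_e(2^j)$ increases by only $1$ at each step. In a phase of the
second kind, keep $e_j$ constant until $e_j\le\varepsilon j$. At that point
$f_e(2^{j+1})\ge2^{(1-\varepsilon)j}$. We have
$\liminf e_j/j=\varepsilon$, so Theorem~\ref{main} applies and gives both
inequalities.
\end{proof}

\end{document}
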